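\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\mathrm{Var}}

\title{Cost-Smoothed Analysis for Submodular Maximization:\\ The Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For monotone submodular maximization, greedy does much better in experiments than its worst-case ratio of $1-1/e$. Rubinstein and Zhao explained part of this gap by perturbing the budget, and computed ratios of up to $0.68$. We leave both the function and the budget to the adversary, and instead multiply the cost of each element by independent noise of magnitude $\sigma$.

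For large budgets and every $0<\sigma\le0.9$, we prove that the best ratio of an efficient algorithm is exactly
\[
\rho(\sigma)=1-\max_{0<r<1}\,(1-r)^{1/r^{1+\sigma}}.
\]
It is attained with $O(n\log n)$ queries by a greedy algorithm that uses moving averages of marginal gains, and exceeding it takes exponentially many queries. Plain greedy comes close. On every monotone submodular function it achieves $0.72$ at $\sigma=0.1$, and $0.888$ for uniformly random costs, where the optimal ratio is $0.914$ to three decimals. The same method gives a smoothed analysis of greedy under a cardinality constraint, in which the noise is applied to the function.
\end{abstract}

\section{Introduction}

Many selection problems ask for a set that maximizes a monotone submodular function $f$ within a budget. Our running example is influence maximization~\cite{KKT15}. An advertiser pays some users of a social network to promote a product, and $f(S)$ is the expected number of people reached when the users in $S$ do so.

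The worst case of this problem is settled. Greedy achieves $1-1/e$ when all costs are equal~\cite{NWF78}, and partial enumeration extends this to arbitrary costs~\cite{Svi04}. A better ratio requires exponentially many queries~\cite{NW78,Von13}, and is NP-hard for coverage functions~\cite{Fei98}. On real data, however, greedy is typically much closer to optimal~\cite{TSP20,BQS21}.

Most explanations of this gap assume something about $f$, and such assumptions are difficult to check (Section~\ref{sec:related}). Rubinstein and Zhao~\cite{RZ22} asked for an explanation in the spirit of smoothed analysis~\cite{ST04}, one that holds for every $f$. They made the budget random and proved that greedy is optimal for every budget distribution. The gain they found is moderate. Their best computed ratio is $0.6808$, for budgets that range over a factor of $600$, and they proved that no budget distribution gives more than $0.9087$. They also pointed out that the natural ways to perturb the function either destroy submodularity or leave the hard instances hard.

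We show that a much larger gain comes from perturbing the \emph{coefficients} of the constraint, and we determine this gain exactly.

In practice, the fee of an influencer is not a function of her position in the network. Two users with the same reach may ask for quite different fees, and a few of them are bargains. In theory, the hard instances hide the optimal set among a far larger number of decoys of the same price. Once prices vary, the cheapest decoys are much cheaper than the hidden elements, and an algorithm can afford more of them. The question is whether some other instance can undo this effect, for example by duplicating elements until the noise averages out.

\subsection*{The cost-smoothed analysis model}

\begin{definition}[Cost-smoothed analysis]\label{def:model}
Fix a noise magnitude $\sigma>0$.
\begin{enumerate}
\item The adversary picks a monotone submodular function $f$ on $[n]$, a budget $B$, and base costs $b_1,\dots,b_n>0$.
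\item Element $i$ gets the cost $c_i=b_iU_i^{\sigma}$, where the $U_i$ are independent and uniform on $[0,1]$.
\item The algorithm receives $\sigma$, $B$, the costs $c_i$ and a value oracle for $f$. It outputs a set $S$ with $c(S):=\sum_{i\in S}c_i\le B$.
\end{enumerate}
We compare $f(S)$ with $\OPT:=\max\{f(O):c(O)\le B\}$. The instance is \emph{$\delta$-small} if $b_i\le\delta B$ for all $i$.
\end{definition}

A cardinality constraint $k$ is the noiseless case $b_i=1$, $B=k$, and it is $(1/k)$-small. Like~\cite{RZ22}, we study large budgets, so $\delta$ is a small constant. At $\sigma=0.1$ the median discount is under $7\%$. At $\sigma=1$ each cost is uniform on $[0,b_i]$.

The model covers more distributions than it appears to. Call a random cost $c$ \emph{$\sigma$-smooth} if $c^{1/\sigma}$ has a non-increasing density on $(0,\infty)$. Examples are $c=be^{\sigma Z}$ with $Z$ standard Laplace or logistic, and exponential costs for $\sigma=1$. A non-increasing density is a mixture of uniform densities on intervals $[0,L]$ (Khinchine). So a $\sigma$-smooth cost has the form $bU^\sigma$ with $b$ random and independent of $U$. Our algorithms never use the $b_i$. Their guarantees therefore hold for all independent $\sigma$-smooth costs that are at most $\delta B$. Conditioning on the latter bound preserves independence and smoothness.

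\subsection*{Our results}

We address three questions.
\begin{description}
\item[Question 1:] What ratio can an efficient algorithm guarantee, and which algorithm does so?
\item[Question 2:] How well does plain greedy do?
\item[Question 3:] Which kinds of noise help?
\end{description}

\begin{remark*}
The guarantees below hold for every monotone submodular function, up to an arbitrarily small $\eps$ and with probability $1-\eps$, once $\delta$ is small enough. The hardness results are unconditional lower bounds in the value oracle model.
\end{remark*}

\paragraph{Result 1 (main theorem): The optimal ratio}
For $\sigma\in(0,1]$ we give a deterministic algorithm that makes $O_\eps(n\log n)$ queries and achieves
\begin{equation}\label{eq:rho}
\rho(\sigma):=1-e^{-T},\qquad T:=\min_{0<r<1}\frac{-\ln(1-r)}{r^{1+\sigma}}
\end{equation}
(Theorem~\ref{thm:main}). For $\sigma\le0.9$, no algorithm with subexponentially many queries does better (Corollary~\ref{cor:hard}). At $\sigma=1$, the optimal ratio lies between $0.9141$ and $0.9143$. This is more than any budget distribution can provide.

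\paragraph{Result 2: Plain greedy}
For every $\sigma>0$, repeatedly taking the element with the best marginal gain per unit cost achieves
\begin{equation}\label{eq:rhog}
\rho_g(\sigma):=1-\frac{1}{1+\sigma}\exp\left(\frac{\sigma}{1+\sigma}-\Big(1+\frac1\sigma\Big)^{\sigma}\right)
\end{equation}
(Theorem~\ref{thm:greedy}). This algorithm does not know $\sigma$. Its guarantee tends to $1$ as $\sigma\to\infty$. As $\sigma\to0$, both $\rho$ and $\rho_g$ equal $1-\frac1e+\frac{\sigma}{e}\ln\frac1\sigma+O(\sigma)$, so the gain is superlinear in the noise and greedy captures its leading term. See Table~\ref{tab}.

\paragraph{Result 3: Only the lower tail matters}
The hardness holds for every noise distribution and depends only on its tail index at zero (Theorem~\ref{thm:hard}). For $\sigma\le0.9$, Laplace and logistic noise thus have the same threshold $\rho(\sigma)$. Log-normal noise, and any noise bounded away from zero, give no asymptotic gain over $1-1/e$.

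\paragraph{Result 4: Perturbing the function}
We also keep the cardinality constraint and give each element a random power-law \emph{strength}, in a way that preserves submodularity. Greedy again beats $1-1/e$ on every function. It achieves $0.807$ for Pareto strengths of index $2$, and $1-\eps$ for index $1$ (Theorem~\ref{thm:strength}).

\begin{table}[t]
\centering
\caption{Guarantees for worst-case functions (rounded down)}\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
\textbf{Noise magnitude $\sigma$} & $0$ & $0.01$ & $0.1$ & $0.25$ & $0.5$ & $0.9$ & $1$\\
\hline
Plain greedy, $\rho_g(\sigma)$ & 0.632 & 0.649 & 0.720 & 0.780 & 0.835 & 0.880 & 0.888\\
Averaged greedy, $\rho(\sigma)$ & 0.632 & 0.650 & 0.729 & 0.798 & 0.858 & 0.906 & 0.914\\
\hline
\end{tabular}
\end{table}

\subsection{Broader discussion}

The gain has two sources. First, if many elements narrowly miss greedy's price, then many others must have met it, so greedy has already collected substantial value. Second, an element of the optimal set stays there when it becomes cheaper, so the optimal set cannot avoid the bargains that greedy takes.

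The difficulty is that greedy is unstable. Changing one cost can change the rest of its run, and the optimal set depends on all the costs. Our main tool, Lemma~\ref{lem:sweep}, is a concentration inequality that holds in spite of both dependencies. The assumption it needs concerns the distribution of prices, which is easier to examine than the structure of $f$.

Three questions remain open. We do not know whether $\rho_g$ is tight for plain greedy, what the exact threshold is for $\sigma>0.9$, or what the optimal ratio is for random strengths.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the benchmark and proves the concentration inequality. Section~\ref{sec:main} gives the optimal algorithm, and Section~\ref{sec:hard} the matching lower bound. Section~\ref{sec:greedy} analyzes plain greedy.

\subsection{Beyond-worst-case submodular maximization}\label{sec:related}

The closest work is~\cite{RZ22}, whose question and semi-adversarial viewpoint we adopt. The two models perturb different parts of the input, and neither contains the other.

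Other work restricts the function, through curvature~\cite{CC84,SVW17}, stability~\cite{CRV17} or sharpness~\cite{TSP20}, or by assuming an undirected network~\cite{KL14}. Noise in the answers of the oracle makes the problem harder~\cite{HS17}. Bounds that are computed for a given instance appear in~\cite{LKG07,BQS21}.

Ratios above $1-1/e$ are also known when the solution may contain a constant fraction of the ground set. Feldman, Naor and Schwartz~\cite{FNS11} obtain them by running a measured continuous greedy for longer, and Filmus, Schwartz and Smal~\cite{FSS24} study the matching hardness. Our hard instance is of this dense kind, and we hide its optimum by the symmetry method of~\cite{MSV08,Von13}. Our algorithms assume nothing about density. The main theorem says that under noise the dense instances are the worst ones.

Random costs have a long history for linear objectives. The idea of conditioning on the optimal solution goes back to Dyer, Frieze and McDiarmid~\cite{DFM86}. The critical cost of a single element, used in Lemma~\ref{lem:bench}, is central in Beier and V\"ocking~\cite{BV06}. We are not aware of an earlier analysis of random costs with a worst-case submodular objective.

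\section{Preliminaries}\label{sec:prelim}

Write $f(i\mid S):=f(S\cup\{i\})-f(S)$. The function $f$ is \emph{monotone submodular} if these marginal gains are non-negative and non-increasing in $S$. We assume $f(\emptyset)=0$. For all sets $O$ and $S$,
\begin{equation}\label{eq:sub}
f(O)-f(S)\le\sum_{i\in O\setminus S}f(i\mid S).
\end{equation}

Throughout, $p:=1+\sigma$ and $x^+:=\max(x,0)$. Outside Section~\ref{sec:hard} we scale the costs so that $B=1$. The \textbf{level} of element $i$ is $u_i:=c_i^{1/\sigma}$. The levels are independent, and $u_i$ is uniform on $[0,L_i]$ with $L_i:=b_i^{1/\sigma}$. We often use $\int_0^\theta u^\sigma\,du=\theta^p/p$.

\subsection{A stable benchmark}

\begin{definition}
A random set $O=O(u)\subseteq[n]$ is \emph{stable} if it does not change when the levels of any of its elements are lowered and the other levels are kept.
\end{definition}

The constant set $[n]$ is stable. For $V\le f([n])$, let $O_V$ be the cheapest set of value at least $V$, with ties broken by a fixed order. Lowering costs inside $O_V$ helps $O_V$ at least as much as any other set, so $O_V$ is stable. The next lemma lets us use it in place of the optimum.

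\begin{lemma}\label{lem:bench}
Let $\delta,\eps\in(0,1)$. For every $\delta$-small instance there is a non-random number $V\in[\max_if(\{i\}),f([n])]$ such that, with probability at least $1-4\sigma\delta/\eps^2$, we have $\OPT\le V$ and $c(O_V)\le1+2\eps$.
\end{lemma}

\begin{proof}
Let $\kappa_V:=c(O_V)$. Fix all costs but $c_i$. Then $\kappa_V$ equals a constant minus $(\theta^\sigma-c_i)^+$ for some $\theta\in[0,L_i]$, and $i\in O_V$ whenever $u_i<\theta$. Since $\int_0^\theta(\theta^\sigma-u^\sigma)\,du=\sigma\int_0^\theta u^\sigma\,du$, the variance over $c_i$ satisfies
\[
\Var_i(\kappa_V)\le\delta\,\E_i(\theta^\sigma-c_i)^+\le\sigma\delta\,\E_i\big[c_i\mathbf 1\{i\in O_V\}\big].
\]
The Efron--Stein inequality $\Var Z\le\sum_i\E\,\Var_iZ$~\cite{ES81} gives $\Var\,\kappa_V\le\sigma\delta\,\E\kappa_V$.

Let $V$ be the largest value of $f$ with $\E\kappa_V\le1+\eps$. It is at least every singleton value. By Chebyshev's inequality, $\Pr[\kappa_V>1+2\eps]\le2\sigma\delta/\eps^2$. If $f$ has a next value $V'$, then $\mu:=\E\kappa_{V'}>1+\eps$, so
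\[
\Pr[\OPT>V]=\Pr[\kappa_{V'}\le1]\le\frac{\sigma\delta\mu}{(\mu-1)^2}\le\frac{2\sigma\delta}{\eps^2}.\qedhere
\]
\end{proof}

\subsection{Sweeps}

All our algorithms learn about costs by making rising bids. We formalize this as follows.

\begin{definition}
A \emph{sweep} is a deterministic procedure with a bounded number of steps. It keeps a threshold $t_i$ for each element, initially $0$. In each step, based on the earlier answers, it chooses an element $i$ that is not yet caught, a number $t'\in[t_i,L_i]$, and the values on $(t_i,t']$ of two measurable functions $G_i$ and $H_i$ with range $[0,D]$. It then sets $t_i:=t'$. If $u_i\le t'$, then $i$ is \emph{caught} and $u_i$ is revealed. Otherwise the sweep learns only that $u_i>t'$. The sweep ends when every element is caught.

The sweep is \emph{balanced} if at all times $\int_0^\theta G_i\le\int_0^\theta H_i$ for all $i$ and all $\theta\le t_i$.
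\end{definition}

When we view an algorithm as a sweep, thresholds above $L_i$ are truncated. We also append a \emph{clean-up}, which raises the threshold of each uncaught element to $L_i$.

\begin{lemma}\label{lem:sweep}
For every balanced sweep, every stable set $O$, every $\eps\in(0,1/2]$ and every $x>0$,
\[
\Pr\Big[(1-\eps)\sum_{i\in O}G_i(u_i)>(1+\eps)\sum_{i\in O}H_i(u_i)+x\Big]\le e^{-\eps x/D}.
\]
\end{lemma}

\begin{proof}
Let $W_i:=1+\frac\eps D(G_i-H_i)\ge\frac12$. We have $\ln(1+v)\ge v-v^2$ for $v\ge-\frac12$, and $(G_i-H_i)^2\le D(G_i+H_i)$. Hence $\ln W_i\ge\frac\eps D\big((1-\eps)G_i-(1+\eps)H_i\big)$. By Markov's inequality it suffices to prove
\begin{equation}\label{eq:prod}
\E\prod_{i\in O}W_i(u_i)\le1.
\end{equation}

Fix a set $A$ and the levels outside $A$. The procedure is then a balanced sweep on $A$. By stability, the indicator of $O=A$ is non-increasing in each level in $A$. So \eqref{eq:prod} follows, by summing over $A$, once we show that
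\begin{equation}\label{eq:mono}
\int h\prod_{i\in A}W_i(u_i)\,du\le\int h\,du
\end{equation}
for every bounded measurable $h\ge0$ that is non-increasing in each coordinate.

Consider any state of the sweep, and let $C\subseteq A$ be the set of uncaught elements. Put $\pi_i(s):=\int_0^s(1-W_i)$, which is non-negative by balance. Let $\nu_i$ be Lebesgue measure on $(t_i,L_i]$ plus an atom of mass $\pi_i(t_i)$ at $t_i$. We claim that for every such function $h$ of the levels in $C$,
\begin{equation}\label{eq:ind}
\int_{\prod_{i\in C}(t_i,L_i]}h\prod_{i\in C}W_i(u_i)\,du\le\int h\;d\Big(\bigotimes_{i\in C}\nu_i\Big).
\end{equation}
In the initial state this is \eqref{eq:mono}.

We use induction on the maximum number of remaining steps. The claim is trivial when $C=\emptyset$. Suppose the next step raises $t_i$ to $t'$. Let $\bar h(s)$ be the integral of $h$, with $u_i=s$, against $\bigotimes_{j\in C\setminus\{i\}}\nu_j$. This function is non-increasing. Apply the induction hypothesis to each outcome $u_i=s\le t'$, and to the outcome $u_i>t'$. The left side of \eqref{eq:ind} is then at most
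\[
\int_{t_i}^{t'}W_i\bar h+\pi_i(t')\bar h(t')+\int_{t'}^{L_i}\bar h.
\]
The right side of \eqref{eq:ind} exceeds this by
\[
\pi_i(t_i)\bar h(t_i)+\int_{t_i}^{t'}(1-W_i)\bar h-\pi_i(t')\bar h(t').
\]
This expression is linear in $\bar h$, so it suffices to check its sign when $\bar h$ is the indicator of an initial interval. It is $0$ if the interval contains $t'$ or does not contain $t_i$. Otherwise the interval ends at some $s\in[t_i,t']$, and the expression equals $\pi_i(s)\ge0$.
\end{proof}

\section{Averaged Greedy is Optimal}\label{sec:main}

This section proves the algorithmic half of the main theorem. All implicit constants are absolute.

\begin{theorem}\label{thm:main}
Let $\sigma\in(0,1]$ and $\eps\in(0,1/10]$. There is a deterministic algorithm that makes $O(\eps^{-4}n\log n)$ value queries and has the following guarantee. On every $\eps^{12}$-small instance, with probability $1-O(\eps)$, it outputs a feasible set of value at least $(\rho(\sigma)-O(\eps))\,\OPT$.
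\end{theorem}

The algorithm makes $N$ passes. In each pass it computes a \emph{score} for each element, proportional to the current marginal gain, and turns the scores seen so far into a bid. Theorem~\ref{thm:main} rests on the following lemma about a single element. Let $T$ be as in \eqref{eq:rho}. Taking $r=0.7$ shows that $T<3$.

\begin{lemma}[Bidding rule]\label{lem:rule}
Let $\sigma\in(0,1]$, $N\ge1$ and $\Delta:=T/(N+2)$. There is an explicit rule that maps scores $M_1,\dots,M_N\ge0$ to thresholds $0=t_0\le t_1\le\dots\le t_N$, where $t_l$ depends only on $M_1,\dots,M_l$, such that the following hold.
\begin{description}
\item[(i) The scores pay for the cost:] if $M(u):=M_l$ for $u\in(t_{l-1},t_l]$, then $\int_0^\theta M(u)\,du\ge\theta^p/p$ for all $\theta\le t_N$.
\item[(ii) Waiting loses little:] $\Delta\sum_{l=1}^NM_l\,(\theta-t_l)^+\le\theta^p/p$ for all $\theta\ge0$.
\end{description}
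\end{lemma}

The two parts have the same right side. They will show that the algorithm spends no more than the benchmark does, although it runs for time $N\Delta\approx T>1$.

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\delta:=\eps^{12}$, $K:=\eps^{-2}$ and $N:=\lceil\eps^{-3}\rceil$. Define the schedule $v_l:=1-(1+\Delta)^{-l}$. It satisfies
\[
v_{l+1}-v_l\le\Delta(1-v_l)\le\Delta,\qquad v_N=\rho(\sigma)-O(\eps).
\]

\subsubsection*{The algorithm}

Try each guess $\tilde V=(1+\eps)^j\max_if(\{i\})$ with $1\le(1+\eps)^j\le n$ and $j$ an integer, and return the best result. For a given guess, scale $f$ so that $\tilde V=1$ and do the following.
\begin{enumerate}
\item Start with $S=\emptyset$. Scan the elements once, adding $i$ if $f(S)<1$ and $f(i\mid S)>\eps^6$. Call the result $S_0$. If $f(S_0)\ge1$, return it.
\item For $l=1,\dots,N$, scan the elements $i\notin S$. Using the current set $S$, give $i$ the score
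\[
M_{i,l}:=K\,(v_l-f(S))^+\,f(i\mid S).
\]
Compute its threshold $t_{i,l}$ from $M_{i,1},\dots,M_{i,l}$ by Lemma~\ref{lem:rule}, and add $i$ if $c_i\le t_{i,l}^{\sigma}$. Let $S_l$ be the set at the end of pass $l$.
\item Give each element of $S_N$ a weight equal to its marginal gain when it was added. Sort by decreasing weight per unit cost, and return the longest prefix that fits in the budget.
\end{enumerate}
There are $O(\eps^{-1}\log n)$ guesses, and each uses $O(Nn)$ queries.\footnote{We describe the bids as exact real numbers. Relative accuracy $1/\mathrm{poly}(n)$ is enough, so the running time is polynomial for fixed $\sigma$ and $\eps$. Indeed, given the other costs, the bids that $i$ receives while it is unselected are fixed numbers, and $c_i$ is within a factor $1+\zeta$ of a fixed number with probability $O(\zeta/\sigma)$.}

Take $V$ from Lemma~\ref{lem:bench} and let $O:=O_V$. Since $V\le n\max_if(\{i\})$, some guess lies in $[V/(1+\eps),V]$. This guess is not random, and we analyze only its run. After scaling, $f(O)\ge1$. With probability $1-O(\eps)$ we also have $\OPT\le1+\eps$ and $c(O)\le1+2\eps$.

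Step 1 ignores the costs and adds at most $\eps^{-6}+1$ elements, so $c(S_0)\le2\eps^6$. If it returns, we are done. Otherwise all later marginal gains are at most $\eps^6$, and all scores are at most $\eps^4$.

\subsubsection*{Charging the scores to the benchmark}

Let $P$ be the sum, over the elements added in Step 2, of their scores at the time they were added. For $i\notin S_0$ let $R_i:=\Delta\sum_{l:\,i\notin S_l}M_{i,l}$, and for $i\in S_0$ let $R_i:=0$. Write $\ell_l:=(v_l-f(S_l))^+$ for the lag behind the schedule.

\begin{claim}\label{cl:det}
For all costs, $P+\frac K2\ell_N^2\le\sum_{i\in O}R_i+O(\eps)$.
\end{claim}

\begin{proof}
During pass $l$, consider the potential $\frac K2\big((v_l-f(S))^+\big)^2$. It is $0$ for $l=0$, and it ends at $\frac K2\ell_N^2$. The derivative of $x\mapsto\frac K2(x^+)^2$ is $K$-Lipschitz, which gives two bounds.

First, moving from pass $l$ to pass $l+1$ raises the potential by at most $K\Delta\ell_l(1-v_l)+K\Delta^2/2$.

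Second, adding an element with marginal gain $m$ lowers the potential by at least its score minus $Km^2/2$. If the lag is zero, then both the score and the decrease are zero. The gains of the elements added at positive lag sum to at most $2$, and each is at most $\eps^6$. So these errors total at most $K\eps^6$.

Since $\ell_0=0$ and $KN\Delta^2=O(\eps)$, we obtain
\[
P+\tfrac K2\ell_N^2\le\Delta\sum_{l=1}^NK\ell_l(1-v_l)+O(\eps).
\]
Every $i\in O\setminus S_l$ was scanned in pass $l$ at a time when $S\subseteq S_l$, so $M_{i,l}\ge K\ell_lf(i\mid S_l)$. If $\ell_l>0$ then $f(S_l)<v_l$, and \eqref{eq:sub} gives $\sum_{i\in O\setminus S_l}M_{i,l}\ge K\ell_l(1-v_l)$. Summing over $l$ proves the claim.
\end{proof}

\subsubsection*{Two balanced sweeps}

Step 2 is a sweep, because it uses $c_i$ only to test whether $u_i\le t_{i,l}$. We apply Lemma~\ref{lem:sweep} to it twice, with $D=3\eps^4$ and $x=\eps$. Each application fails with probability at most $e^{-1/(3\eps^2)}\le\eps$. For $i\in S_0$ we take $G_i=H_i=0$.

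In the first application, let $G_i(u):=u^\sigma$ and $H_i(u):=M_{i,l}$ for $u\in(t_{i,l-1},t_{i,l}]$. Let both functions vanish in the clean-up. This sweep is balanced by Lemma~\ref{lem:rule}(i). With the stable set $[n]$ we get
\begin{equation}\label{eq:one}
(1-\eps)\,c(S_N\setminus S_0)\le(1+\eps)P+\eps.
\end{equation}

In the second application, let $G_i(u):=\Delta\sum_lM_{i,l}\mathbf 1\{u>t_{i,l}\}$ and $H_i(u):=u^\sigma$. The value $G_i(u)$ involves only passes that ended with the threshold below $u$, so it is known before the threshold reaches $u$. Moreover $G_i(u_i)=R_i$ and $\int_0^\theta G_i=\Delta\sum_lM_{i,l}(\theta-t_{i,l})^+$. This sweep is balanced by Lemma~\ref{lem:rule}(ii), where scores not yet computed are taken to be zero. With the stable set $O$ we get
\begin{equation}\label{eq:two}
(1-\eps)\sum_{i\in O}R_i\le(1+\eps)\,c(O)+\eps.
\end{equation}

\subsubsection*{Putting the bounds together}

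Claim~\ref{cl:det} and \eqref{eq:two} give $P+\frac K2\ell_N^2\le1+O(\eps)$. Therefore $\ell_N=O(\eps)$, and $f(S_N)\ge\rho(\sigma)-O(\eps)$. By \eqref{eq:one}, $c(S_N)\le1+O(\eps)$.

If Step 3 discards anything, it keeps a prefix of cost at least $1-\delta$. This prefix has at least a fraction $(1-\delta)/c(S_N)$ of the total weight, which is $f(S_N)$. By submodularity, its value is at least its weight. So the output has value $\rho(\sigma)-O(\eps)$, while $\OPT\le1+\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:rule}}

\subsubsection*{Construction of the rule}

Let $r(z):=1-e^{-z}$ and $\phi(z):=z/r(z)^p$. Let $z^*$ be the positive root of $e^z-1=pz$. Since $\phi'/\phi=1/z-p/(e^z-1)$, the function $\phi$ decreases on $(0,z^*]$ and increases afterwards. Hence $T=\phi(z^*)$. Define
\[
\beta(z):=e^z(pz-e^z+1),\qquad\gamma(z):=e^z(2e^z-2-pz).
\]
Then $\beta>0$ on $(0,z^*)$. Also $\gamma\ge0$, because $p\le2$. Direct calculation gives
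\begin{equation}\label{eq:ids}
e^zr+e^{-z}\beta=pz,\qquad\gamma+\beta'=\sigma e^z,\qquad\gamma+(\beta r)'=p(e^z-1).
\end{equation}

Put $z_l:=lz^*/(N+2)$, and let $w(z):=pTM_l$ on $[z_l,z_{l+1})$ for $l=1,\dots,N$. On $[z_1,z_{N+1}]$, let $X$ solve the linear equation
\begin{equation}\label{eq:ode}
e^zX+\frac\beta\sigma X'=w,\qquad X(z_1)=0.
\end{equation}
Thus $X\ge0$ is a moving average of $e^{-z}w$. Set
\[
\Theta:=X^{1/\sigma},\qquad y:=r\,\Theta,\qquad t(z):=\max_{[z_1,z]}y,\qquad t_l:=t(z_{l+1}).
\]
In units of cost, the bid is the running maximum of $r(z)^\sigma X(z)$. Since $1/\sigma\ge1$, all of $X,\Theta,y,t$ are Lipschitz, and $\Theta X'=\sigma X\Theta'$. Identities between derivatives below hold almost everywhere.

\subsubsection*{The scores pay for the cost}

By \eqref{eq:ode} and the first identity in \eqref{eq:ids},
\[
wy'=\Big(e^zX+\frac\beta\sigma X'\Big)\big(e^{-z}\Theta+r\Theta'\big)=\Theta^p+pzX\Theta'+\frac{\beta r}\sigma X'\Theta'\ \ge\ (z\Theta^p)'=(\phi y^p)'.
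\]
The inequality holds because $X'$ and $\Theta'$ have the same sign. At almost every $z$, either $t=y$ and $t'=y'$, or $t'=0$. In both cases $wt'\ge(\phi t^p)'$; in the second case this is because $\phi'\le0$. Hence
\[
\int_{z_1}^zw\,t'\ \ge\ \phi(z)t(z)^p\ \ge\ T\,t(z)^p.
\]
Choose $z$ with $t(z)=\theta$. The left side is $pT\int_0^\theta M(u)\,du$, which proves (i).

\subsubsection*{Waiting loses little}

Fix $\theta\ge0$. The last two identities in \eqref{eq:ids} give
\begin{equation}\label{eq:parts}
w\,(\theta-y)=\gamma\Big(\frac{\theta X}\sigma-\frac{\Theta^p}p\Big)+\bigg[\beta\Big(\frac{\theta X}\sigma-\frac{r\Theta^p}p\Big)\bigg]'.
\end{equation}
For every $a>0$, the maximum of $\theta\Theta^\sigma/\sigma-a\Theta^p/p$ over $\Theta\ge0$ is $a^{-\sigma}\theta^p/(\sigma p)$. We use this with $a=1$ in the first term of \eqref{eq:parts}, and with $a=r$ in the second. We also have $\int_{z_1}^z\gamma\le\int_0^z\gamma=\sigma(e^z-1)-\beta(z)$. So for every $z\in[z_1,z_{N+1}]$,
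\[
\int_{z_1}^zw\,(\theta-y)\le\frac{\theta^p}{\sigma p}\Big(\sigma(e^z-1)+\beta(z)\big(r(z)^{-\sigma}-1\big)\Big).
\]
Since $1/r=1+1/(e^z-1)$ and $\sigma\le1$, Bernoulli's inequality gives $r^{-\sigma}-1\le\sigma/(e^z-1)$. The right side is therefore at most
\[
\frac{\theta^p}p\Big(e^z-1+\frac{\beta(z)}{e^z-1}\Big)=\frac{\theta^p}p\Big(\frac{pz}{r(z)}-1\Big)\le\frac{\theta^p}p\Big(\frac{pz^*}{r(z^*)}-1\Big)=z^*\theta^p.
\]
Here we used that $z/r(z)$ is increasing, and that $pz^*/r(z^*)=e^{z^*}=1+pz^*$.

Let $z$ be the first time that $t$ reaches $\theta$, or $z_{N+1}$ if it never does. Since $t$ is non-decreasing and $y\le t$,
\[
\frac{z^*}{N+2}\sum_{l=1}^NpTM_l(\theta-t_l)^+\le\int_{z_1}^{z_{N+1}}w\,(\theta-t)^+\le\int_{z_1}^zw\,(\theta-y)\le z^*\theta^p.
\]
Dividing by $pz^*$ proves (ii). \qed

\section{A Lower Bound for Every Noise Distribution}\label{sec:hard}

Consider a distribution on $(0,\infty)$ with quantile function $Q$. We say that it has \emph{tail index} $\sigma\ge0$ if $Q(\lambda v)/Q(v)\to\lambda^\sigma$ as $v\to0$, for every $\lambda\in(0,1)$. The variable $U^\sigma$ has index $\sigma$, and so does $e^{\sigma Z}$ for Laplace or logistic $Z$. Log-normal distributions, and distributions bounded away from zero, have index $0$.

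\begin{theorem}\label{thm:hard}
Let the costs be i.i.d.\ with tail index $\sigma\ge0$, and let $q\in(0,1/2]$ and $\eps>0$. There is a budget $B=\Theta(n)$ with the following property. For every randomized algorithm that sees the costs and makes $e^{o(n)}$ value queries, there is a monotone submodular function on which, with probability $1-o(1)$, its value is at most
\[
\Big(1-\big(1-q^{1/p}\big)^{1/q}+\eps\Big)\OPT.
\]
\end{theorem}

\begin{corollary}\label{cor:hard}
With $e^{o(n)}$ queries, one cannot exceed by a constant the ratio $\rho(\sigma)$ if $0<\sigma\le0.9$, the ratio $\sqrt2-\frac12<0.9143$ if $\sigma=1$, or the ratio $1-1/e$ if $\sigma=0$.
\end{corollary}

Since $B=\Theta(n)$, the instances with $c_i=U_i^\sigma$ are $O(1/n)$-small. So the corollary matches Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
For $\sigma=0$ let $q\to0$, and for $\sigma=1$ take $q=1/2$. For $0<\sigma\le0.9$ take $q:=r(z^*)^p$, which gives the ratio $1-e^{-\phi(z^*)}=\rho(\sigma)$. We must check that $q\le1/2$.

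Let $\chi(a):=-\ln(1-a)/a$, an increasing function. From $p=(e^{z^*}-1)/z^*$ we get $-\ln q=\chi(e^{-z^*})/\chi(1-e^{-z^*})$. So $q$ increases with $z^*$, and $z^*$ increases with $p$. At $z^*=1.18$ we have $p>1.91$ and $-\ln q>1.91\cdot0.367>\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put $r:=q^{1/p}$ and $\alpha:=(1-q)/q\ge1$. Let $\eta>0$ be a small constant.

\subsubsection*{Construction of hard instances}

For $x,y\ge0$ define
\begin{gather*}
s:=qx+(1-q)y,\qquad\hat x:=\max\{s,\,x-(1-q)\eta\},\qquad\hat y:=\min\{s,\,y+q\eta\},\\
F(x,y):=1-(1-\hat x)^+\big((1-\hat y)^+\big)^{\alpha}.
\end{gather*}
If $x-y\le\eta$, then $\hat x=\hat y=s$, and $F=1-((1-s)^+)^{1/q}$ depends only on $s$. Otherwise $\hat x=x-(1-q)\eta$ and $\hat y=y+q\eta$.

The function $F$ is Lipschitz, and it equals $1$ where $\hat x\ge1$. Where $\hat x<1$, its partial derivatives in both regions are
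\[
\partial_xF=(1-\hat y)^\alpha,\qquad\partial_yF=\alpha(1-\hat x)(1-\hat y)^{\alpha-1}.
\]
Both $\hat x$ and $\hat y$ are non-decreasing in $x$ and in $y$, and $\alpha\ge1$. So both derivatives are non-negative and non-increasing in both variables.

Write $c_i=Q(U_i)$ and $\Lambda(v):=\int_0^vQ$. By dominated convergence, $\Lambda(\lambda v)/\Lambda(v)\to\lambda^p$ as $v\to0$. Since $(r+\eta)^p>q$, we can fix $v\in(0,1)$ and a constant $B_0$ with
\[
q\Lambda(v)<B_0<\Lambda((r+\eta)v).
\]
Let $B:=B_0n$. Let the hidden set $Y$ contain each element independently with probability $q$, and set
\[
f_Y(S):=F\Big(\frac{|S\cap Y|}{qvn},\ \frac{|S\setminus Y|}{(1-q)vn}\Big).
\]
By the properties of the derivatives, $f_Y$ is monotone submodular. Also $f_Y(\emptyset)=0$. For a set $S$, the parameter $s$ equals $|S|/(vn)$.

\subsubsection*{Upper bounding the approximation ratio}

By the law of large numbers, with probability $1-o(1)$ the set $\{i\in Y:U_i\le v\}$ is affordable and has $x\ge1-\eta$. Since $F\ge\min(\hat x,1)$, we get $\OPT\ge1-2\eta$.

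Similarly, with probability $1-o(1)$ the set $\{i:U_i\le(r+\eta)v\}$ is not affordable and has at most $(r+2\eta)vn$ elements. It is a cheapest set of its size, so every feasible set has $s\le r+2\eta$.

Fix the costs and the random bits of the algorithm. Run it on the function $1-((1-|S|/(vn))^+)^{1/q}$, and count its output as a query. These queries do not depend on $Y$. For each of them, $x-y$ is a sum of at most $n$ independent mean-zero terms of size $O(1/n)$. By Hoeffding's inequality, $x-y\le\eta$ except with probability $e^{-\Omega(n)}$.

So with probability $1-o(1)$, the run on $f_Y$ is identical, and its output has value at most $1-(1-r-2\eta)^{1/q}$. Take $\eta$ small enough, and fix $Y$ by averaging.
\end{proof}

\section{Plain Greedy is Nearly Optimal}\label{sec:greedy}

Greedy repeatedly adds the element of largest \emph{density} $f(i\mid S)/c_i$. It stops when this element does not fit, or when all marginal gains are zero. The densities of its picks are non-increasing.

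\subsection{Random costs}

\begin{theorem}\label{thm:greedy}
For all $\sigma,\eps>0$ there is $\delta>0$ such that on every $\delta$-small instance, with probability at least $1-\eps$, greedy obtains at least $(\rho_g(\sigma)-\eps)\,\OPT$.
\end{theorem}

For $\tau\in(0,1)$, let $S(\tau)$ be the shortest prefix of the greedy order with cost at least $\tau$, and let $\lambda(\tau)$ be the density of its last element. If there is no such prefix, then greedy obtains $f([n])$. We regard the inequalities below as satisfied in that case.

The classical analysis uses $\OPT-f(S(\tau))\le\lambda(\tau)$. We improve this to
\begin{equation}\label{eq:key}
\OPT-f(S(\tau))\le\lambda(\tau)\big(\Psi(\tau)+\eta\big),
\end{equation}
for a function $\Psi<1$ and an arbitrarily small $\eta$.

\begin{lemma}\label{lem:integrate}
Let $\Psi$ be continuous and positive on $(0,1]$. Suppose that for all $\tau\in(0,1)$ and $\eta>0$, inequality \eqref{eq:key} holds with probability at least $1-\eta$ once $\delta$ is small enough. Then for all $\eps>0$ and small enough $\delta$, with probability at least $1-\eps$, greedy achieves the ratio $1-\exp(-\int_0^1d\tau/\Psi(\tau))-\eps$.
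\end{lemma}

\begin{proof}
Fix an integer $J$. Let $d_0:=\OPT$, and $d_j:=\OPT-f(S(j/J))$ for $0<j<J$. With probability at least $1-J\eta$, inequality \eqref{eq:key} holds at every $\tau=j/J$. The elements added between two consecutive prefixes cost at least $1/J-\delta$, and have density at least $\lambda(j/J)$. Hence
\[
d_{j-1}-d_j\ge\frac{1/J-\delta}{\Psi(j/J)+\eta}\,d_j,\qquad\text{so}\qquad d_{J-1}\le\OPT\prod_{j=1}^{J-1}\Big(1+\frac{1/J-\delta}{\Psi(j/J)+\eta}\Big)^{-1}.
\]
The prefix $S(1-1/J)$ is feasible when $\delta\le1/J$. Choose $J$ large, then $\eta$ small, then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Fix $\tau\in(0,1)$ and a small $\eps'>0$. Take $O:=O_V$ from Lemma~\ref{lem:bench}, applied with $\eps'$.

\subsubsection*{Greedy as a limit of sweeps}

For $\xi>0$, consider the threshold version of greedy~\cite{BV14}. It makes one pass for each $\lambda=(1+\xi)^j$ with integer $|j|\le\xi^{-2}$, in decreasing order. In a pass it adds each element whose current density is at least $\lambda$. We stop it as soon as its cost reaches $\tau$. This is a sweep: scanning $i$ raises $t_i$ to at least $(f(i\mid S)/\lambda)^{1/\sigma}$.

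Almost surely, two different elements never have the same positive density with respect to the same set. Fix such costs. For all small enough $\xi$, these densities differ by more than a factor $1+\xi$, and they lie strictly inside the range of the passes. An element added in the pass for $\lambda$ is then the greedy choice, since all remaining elements failed the previous pass and have density below $(1+\xi)\lambda$.

So for all small $\xi$ the sweep stops at $S(\tau)$. Its last completed pass has threshold at most $(1+\xi)\lambda(\tau)$, and therefore
\begin{equation}\label{eq:stop}
f(i\mid S(\tau))\le(1+\xi)\,\lambda(\tau)\,t_i^\sigma\qquad\text{for all }i\notin S(\tau).
\end{equation}

\subsubsection*{Bounding the marginal gains of the benchmark}

Let $a:=\min\{\tau^{1/p},\sigma/p\}$, $A:=a^\sigma$ and $A':=\sigma/a-p\ge0$. By Young's inequality, $t^\sigma\theta\le(a^\sigma\theta^p+\sigma t^p/a)/p$. Hence for all $t,\theta\ge0$,
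\begin{equation}\label{eq:young}
t^\sigma(\theta-t)\le(A\theta^p+A't^p)/p.
\end{equation}

Before the stop, set $G_i(u):=0$ and $H_i(u):=(A+A')u^\sigma$. In the clean-up, set $G_i(u):=t_i^\sigma$ and $H_i(u):=Au^\sigma$, where $t_i$ is the threshold at the stop. By \eqref{eq:young} the sweep is balanced. Its functions are bounded by $D=(1+A+A')\delta$.

For small $\delta$, Lemma~\ref{lem:sweep} shows that with probability at least $1-\eps'$,
\[
(1-\eps')\sum_{i\in O\text{ uncaught at the stop}}t_i^\sigma\le(1+\eps')\big(A\,c(O)+A'(\tau+\delta)\big)+\eps'.
\]
This bound is uniform in $\xi$. By Fatou's lemma, with probability at least $1-\eps'$ it holds for a sequence of values $\xi\to0$. Now combine it with \eqref{eq:sub}, \eqref{eq:stop} and Lemma~\ref{lem:bench}, and take $\eps'$ small. We obtain \eqref{eq:key} with
\[
\Psi(\tau)=A+A'\tau=\begin{cases}p\,(\tau^{\sigma/p}-\tau)&\text{if }\tau\le(\sigma/p)^p,\\ (\sigma/p)^\sigma&\text{otherwise.}\end{cases}
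\]

\subsubsection*{Computing the ratio}

Substituting $\tau=a^p$ on the first range,
\[
\int_0^1\frac{d\tau}{\Psi(\tau)}=\int_0^{\sigma/p}\frac{da}{1-a}+\frac{1-(\sigma/p)^p}{(\sigma/p)^\sigma}=\ln p+\Big(\frac p\sigma\Big)^\sigma-\frac\sigma p.
\]
Lemma~\ref{lem:integrate} now gives \eqref{eq:rhog}.
\end{proof}

As $\sigma\to0$, the last integral is $1+\sigma\ln(1/\sigma)+O(\sigma)$. Taking $r=\sigma$ in \eqref{eq:rho} bounds $T$ from above by the same expression. Since $\rho_g\le\rho$ by Corollary~\ref{cor:hard}, both ratios have the expansion stated in the introduction.

\subsection{Random strengths}

We now return to a cardinality constraint $k$ and perturb the function. Given strengths $s_i>0$, define
\[
f_s(S):=\int_0^\infty f(\{i\in S:s_i>x\})\,dx.
\]
This is the Lov\'asz extension of $f$, evaluated at the strengths of the elements of $S$. It is monotone submodular, being an integral of such functions, and it equals $f$ when all $s_i=1$. If $f$ is additive, then the weight of $i$ is multiplied by $s_i$. If $f$ is a coverage function, then each covered point is worth the strength of the strongest element that covers it.

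\begin{theorem}\label{thm:strength}
Let $s_i=b_iU_i^{-\sigma}$, with arbitrary $b_i>0$ and independent uniform $U_i$. Put
\[
\Psi(\tau):=\tau\int_1^{1+1/\tau}v^{-\sigma}\,dv.
\]
For all $\sigma,\eps>0$ there is $k_0$ such that the following holds for every monotone submodular $f$ and every $k\ge k_0$. With probability at least $1-\eps$, greedy maximizes $f_s$ subject to $|S|\le k$ within the ratio $1-\exp(-\int_0^1d\tau/\Psi(\tau))-\eps$.
\end{theorem}

For $\sigma=1/2$ the integral is $\frac12(1+\sqrt2+\ln(1+\sqrt2))$, and the ratio exceeds $0.807$. For $\sigma\ge1$ the integral diverges, and the ratio is $1-\eps$. The proof bounds the sum of the $k$ largest marginal gains. This is the a posteriori bound of~\cite{LKG07}, so the ratio can also be certified from the run.

\begin{proof}
Give every element the cost $\delta=1/k$, and use the levels $u_i:=s_i^{-1/\sigma}$. They are independent and uniform on intervals $[0,L_i]$. By Lemma~\ref{lem:integrate} it suffices to prove \eqref{eq:key}.

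The marginal gain of $i\notin S$, as a function of its own strength $s$, is
\[
m_i(s)=\int_0^sf\big(i\mid\{j\in S:s_j>x\}\big)\,dx.
\]
The integrand is non-decreasing in $x$. So $m_i$ is convex, and $m_i(s)/s$ is non-decreasing. Unless $f(\{i\})=0$, in which case $i$ can be ignored, $m_i$ is unbounded and is strictly increasing where it is positive.

The function $m_i$ depends only on the strengths of caught elements. So the test $m_i(s_i)\ge\mu$ has the form $u_i\le t$, where $t$ is known and $m_i(t^{-\sigma})=\mu$. If the test fails, then $m_i(s_i)\le\mu\,(t/u_i)^\sigma$. Thus threshold greedy is again a sweep, and ties again have probability zero. Stop the sweep after $\lceil\tau k\rceil$ picks. As in \eqref{eq:stop}, for all small $\xi$,
\[
f_s(i\mid S(\tau))\le(1+\xi)\,\frac{\lambda(\tau)}k\,(t_i/u_i)^\sigma\qquad\text{for all }i\notin S(\tau).
\]

Let $A:=(1+1/\tau)^{-\sigma}$ and $A':=\int_1^{1+1/\tau}(v^{-\sigma}-A)\,dv$, so that $A+A'\tau=\Psi(\tau)$. Before the stop, set $G_i:=0$ and $H_i:=A'$. In the clean-up, set $G_i(u):=((t_i/u)^\sigma-A)^+$ and $H_i:=0$. Since $\int_{t_i}^\infty((t_i/u)^\sigma-A)^+\,du=A't_i$, the sweep is balanced, with $D=1+A'$.

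Apply Lemma~\ref{lem:sweep} with the stable set $[n]$ and $x=\eps'k$. Except with probability $e^{-\eps'^2k/D}$,
\[
(1-\eps')\sum_iG_i(u_i)\le(1+\eps')A'\lceil\tau k\rceil+\eps'k.
\]
By \eqref{eq:sub}, every set $O$ with $|O|\le k$ satisfies
\[
f_s(O)-f_s(S(\tau))\le(1+\xi)\,\frac{\lambda(\tau)}k\Big(Ak+\sum_iG_i(u_i)\Big).
\]
Let $\xi\to0$ as before, and take $\eps'$ small and $k$ large. This gives \eqref{eq:key}.
\end{proof}

\begin{thebibliography}{NWF78}

\bibitem[BQS21]{BQS21} E.~Balkanski, S.~Qian, and Y.~Singer. Instance specific approximations for submodular maximization. In \emph{ICML}, 2021.

\bibitem[BV06]{BV06} R.~Beier and B.~V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.}, 35(4), 2006.

\bibitem[BV14]{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem[CC84]{CC84} M.~Conforti and G.~Cornu\'ejols. Submodular set functions, matroids and the greedy algorithm. \emph{Discrete Appl. Math.}, 7(3), 1984.

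\bibitem[CRV17]{CRV17} V.~Chatziafratis, T.~Roughgarden, and J.~Vondr\'ak. Stability and recovery for independence systems. In \emph{ESA}, 2017.

\bibitem[DFM86]{DFM86} M.~Dyer, A.~Frieze, and C.~McDiarmid. On linear programs with random costs. \emph{Math. Programming}, 35, 1986.

\bibitem[ES81]{ES81} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9(3), 1981. For the general form, see S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}, Oxford, 2013, Theorem~3.1.

\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

\bibitem[FNS11]{FNS11} M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.

\bibitem[FSS24]{FSS24} Y.~Filmus, R.~Schwartz, and A.~V.~Smal. Separating coverage and submodular: Maximization subject to a cardinality constraint. arXiv:2411.05553, 2024.

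\bibitem[HS17]{HS17} A.~Hassidim and Y.~Singer. Submodular optimization under noise. In \emph{COLT}, 2017.

\bibitem[KKT15]{KKT15} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. \emph{Theory of Computing}, 11, 2015.

\bibitem[KL14]{KL14} S.~Khanna and B.~Lucier. Influence maximization in undirected networks. In \emph{SODA}, 2014.

\bibitem[LKG+07]{LKG07} J.~Leskovec, A.~Krause, C.~Guestrin, C.~Faloutsos, J.~VanBriesen, and N.~Glance. Cost-effective outbreak detection in networks. In \emph{KDD}, 2007.

\bibitem[MSV08]{MSV08} V.~Mirrokni, M.~Schapira, and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\bibitem[NW78]{NW78} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.

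\bibitem[NWF78]{NWF78} G.~Nemhauser, L.~Wolsey, and M.~Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Programming}, 14, 1978.

\bibitem[RZ22]{RZ22} A.~Rubinstein and J.~Zhao. Budget-smoothed analysis for submodular maximization. In \emph{ITCS}, 2022. arXiv:2102.05782.

\bibitem[ST04]{ST04} D.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM}, 51(3), 2004.

\bibitem[Svi04]{Svi04} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32(1), 2004.

\bibitem[SVW17]{SVW17} M.~Sviridenko, J.~Vondr\'ak, and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.}, 42(4), 2017.

\bibitem[TSP20]{TSP20} A.~Torrico, M.~Singh, and S.~Pokutta. On the unreasonable effectiveness of the greedy algorithm: Greedy adapts to sharpness. arXiv:2002.04063, 2020.

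\bibitem[Von13]{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.

\end{thebibliography}

\end{document}
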